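# On Hidden Variables and Counting Quantifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Aaronson's class $\mathsf{DQP}$, which describes quantum computers that can inspect the history of a hidden variable. We prove that $\mathsf{DQP}$ lies in the third level of the counting hierarchy, improving on the upper bound $\mathsf{EXP}$. The proof constructs a hidden-variable theory whose transitions can be approximated by a fixed number of nested counts. We also show that the model solves unstructured search with a single query, and that $\mathsf{NP}\subseteq\mathsf{DQP}$. This answers a question of Aaronson, Bouland, Fitzsimons and Lee.

## 1 Introduction

Counting is one of the main tools for bounding the power of quantum computation. An amplitude is a signed count of computation paths, and this is why $\mathsf{BQP}\subseteq\mathsf{PP}$ [8]. The method also applies to models that go beyond ordinary quantum mechanics. For example, quantum computers with non-collapsing measurements can be simulated in $\mathsf{BPP}^{\mathsf{PP}}$ [2].

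The model that inspired non-collapsing measurements has resisted this treatment. A *hidden-variable theory* assigns a definite basis state to a quantum system at each time, and says how that state moves when a unitary is applied. In 2005, Aaronson [1] introduced the class $\mathsf{DQP}$ of problems that become tractable when the whole history of this variable can be inspected, whichever theory governs it, subject to two axioms. Two basic questions about the class have remained open.

The first concerns upper bounds. Aaronson proved $\mathsf{DQP}\subseteq\mathsf{EXP}$ by solving exponentially large flow problems, and we know of no later improvement, even to $\mathsf{PSPACE}$. The second concerns search. He showed how to search $M$ items with about $M^{1/3}$ queries, and stated a matching lower bound. Aaronson, Bouland, Fitzsimons and Lee [2] found an error in the proof of that bound, and left open whether the model admits exponentially faster search.

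This paper answers both questions. In the counting propositional logic of Antonelli, Dal Lago and Pistone [5], one counts the valuations of a named group of variables relative to the other groups, and the nesting depth of these counts determines a level of the counting hierarchy $\mathsf{CH}$. We design a hidden-variable theory for which this depth is constant, and obtain our first main result:
$$\mathsf{DQP}\subseteq\mathsf{PH}^{\mathsf{PP}}\subseteq\mathsf{CH}_3\subseteq\mathsf{PSPACE}.$$
The second is that a unique marked item can be found with certainty, using *one* query and polylogarithmic time. Hence the stated lower bound is false, and $\mathsf{NP}\subseteq\mathsf{DQP}$.

Section 2 presents the ideas informally, and Section 3 recalls the model. The new theory is constructed in Section 4 and placed in the counting hierarchy in Section 5. Section 6 deals with search, and depends only on Section 3. Earlier work is discussed in Section 7. Three technical proofs are given in the Appendix.

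## 2 On Counting Quantifiers, Transport, and Search

In counting propositional logic, atoms carry names $a,b,\dots$. Given a valuation of the other names, the formula $\mathbf C^q_aA$ holds when at least a fraction $q$ of the valuations of the atoms named $a$ satisfy $A$. Let $\mathsf{CH}_0=\mathsf P$ and $\mathsf{CH}_{k+1}=\mathsf{PP}^{\mathsf{CH}_k}$. The valid closed formulas
$$\mathbf C^{q_1}_{a_1}\cdots\mathbf C^{q_k}_{a_k}A,$$
with $A$ in conjunctive normal form, form a complete set for $\mathsf{CH}_k$ [5, Corollary 1]. This is the logical form of a theorem of Wagner [22].

A counting quantifier can evaluate an exponentially long sum. If $G(x,y)$ is a natural number, then $\sum_yG(x,y)\ge\theta$ can be written as
$$\mathbf C^q_a\,\big(z<G(x,y)\big),$$
where the bits of $y$ and $z$ are named $a$, and $q$ is $\theta$ divided by the number of pairs $(y,z)$. One name may cover polynomially many strings. Thus a sum over all paths of polynomial length costs only one quantifier. What must be avoided is a long computation in which each count depends on the previous one.

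### 2.1 From Flows to Nested Counts

A hidden-variable theory must transport the distribution $p$ of basis states before a unitary $U$ to the distribution $q$ after it. No mass may leave a block of $U$, that is, a connected component of the graph of its nonzero entries. This graph is exponentially large, so we can afford neither a maximum flow computation nor a connectivity test.

Instead, we replace each vertex by a distribution on nearby vertices, with weights that decay slowly with distance. Adjacent vertices get almost the same distribution, and unitarity then implies that the smoothed versions of $p$ and $q$ almost coincide. We match their common part, smooth the remainder at a larger scale, and repeat.

This looks like the kind of iteration we had to avoid. However, the remainders after $k$ rounds are the positive and negative parts of
$$(p-q)R_1\cdots R_k,$$
where each smoothing matrix $R_l$ is defined directly from $U$. They are therefore obtained from sums over paths, and the nesting depth does not grow with $k$.

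### 2.2 What a Single Transition Reveals

Blocks are also the source of the search algorithm. Suppose that the marked item $x$ is an element of a finite field. One query suffices to recognize the points of the line of slope $x$ through the origin. In the Hadamard basis, the reflection that negates those points has as its blocks the cosets of the orthogonal complement of the line.

We prepare a state on which this reflection forces the hidden variable to move. The final quantum state does not depend on $x$. The displacement of the hidden variable, however, is a nonzero vector orthogonal to the line, and any such vector determines the slope.

## 3 Histories of Hidden Variables

Let $\rho$ be an $N\times N$ density matrix and $U$ an $N\times N$ unitary, with entries $U_{ji}=\langle j|U|i\rangle$. Put
$$p(i)=\rho_{ii},\qquad q(j)=(U\rho U^\dagger)_{jj}.$$
The following notions are from [1].

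**Definition 3.1 (Theory).** A *theory* assigns to every pair $(\rho,U)$, in every dimension, a probability distribution $P(i,j)$ with marginals $p$ and $q$. The hidden variable moves from $i$ to $j$ with probability $P(i,j)/p(i)$.

States with $p(i)=0$ are never occupied. For definiteness, give them the transition probabilities $|U_{ji}|^2$.

**Definition 3.2 (Indifference).** A *block* of $U$ is a pair $(X,Y)$ of sets of indices such that $U_{ji}=0$ whenever exactly one of $i\in X$ and $j\in Y$ holds. A theory is *indifferent* if, for every block, $P(i,j)=0$ on all such pairs.

**Definition 3.3 (Robustness).** A theory is *robust* if for every polynomial $Q\geq1$ there is a polynomial $Q'\geq1$ with the following property. Whenever $(\rho,U)$ and $(\rho',U')$ differ by at most $1/Q'(N)$ in each entry, their distributions $P$ and $P'$ differ by at most $1/Q(N)$ in each entry.

**Example 1.** Let $\rho$ be the maximally mixed state of a qubit, and let $U$ be the rotation by $\theta$. For $\theta=0$, indifference forces $P(0,0)=P(1,1)=\frac12$. The theory that resamples the variable independently inside each minimal block is indifferent. It is not robust, since it gives $P(i,j)=\frac14$ for every small $\theta>0$.

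Let $U_1,\dots,U_T$ be circuits on $w$ qubits, and let $\rho_t$ be the state $U_t\cdots U_1|0^w\rangle$. A *history* is a Markov chain $v_0=0^w,v_1,\dots,v_T$ whose $t$-th transition is the one assigned to $(\rho_{t-1},U_t)$. By induction, $v_t$ is distributed as a measurement of $\rho_t$. As in [1], the theory is applied to the unitary of the whole circuit $U_t$.

**Definition 3.4 ($\mathsf{DQP}$).** Consider a deterministic polynomial-time machine that writes down circuits $U_1,\dots,U_T$, receives one random history, and then accepts or rejects. A language is in $\mathsf{DQP}$ if there is such a machine which, under every indifferent and robust theory, is correct with probability at least $\frac23$ on all sufficiently long inputs.

The class does not depend on the choice of a finite universal gate set [1]. We use the Hadamard gate, the gate $\mathrm{diag}(1,\sqrt{-1})$, and the controlled version of the latter. These implement NOT, CNOT and Toffoli exactly.

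**Remark 1.** Our results do not depend on the finer points of these conventions. The upper bound uses one fixed theory, so "sufficiently long" may depend on the theory. The algorithms of Section 6 work on all inputs, do not use robustness, and use indifference only for blocks with $X=Y$.

## 4 A Theory Defined by Counting

Fix $(\rho,U)$. Let $I$ and $J$ be disjoint copies of the index set, and let $V=I\cup J$. We regard $p$ and $q$ as row vectors on $V$, supported on $I$ and $J$ respectively. For vectors on finite sets, $\|\cdot\|$ is the $\ell_1$ norm, and $\mathrm{tv}(\pi,\pi')=\frac12\|\pi-\pi'\|$.

### 4.1 From Unitaries to Neighbourhoods

We use the scales
$$b=\lceil\log_2 2N\rceil,\qquad m_0=12b,\qquad m_k=m_{k-1}^3.$$
For $k\ge1$, a pair $\{i,j\}$ with $i\in I$ and $j\in J$ is a *$k$-edge* if $|U_{ji}|\ge1/(m_kN)$. To obtain robustness we soften this threshold. Let $\chi(s)$ be $0$ for $s\le\frac12$, $2s-1$ for $\frac12\le s\le1$, and $1$ for $s\ge1$.

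**Definition 4.1 (Smoothing Matrices).** For $k\geq1$, $i\in I$ and $j\in J$, let
$$a_k(i,j)=a_k(j,i)=\Big(1-\frac1{m_k}\Big)\,\chi\big(m_k^2N^2|U_{ji}|^2\big),$$
and let $a_k$ vanish on all other pairs. The *weight* of a path in $V$ is the product of $a_k$ over its steps. Let $h_k(u,c)$ be the largest weight of a path from $u$ to $c$, and put
$$Z_k(u)=\sum_{c\in V}h_k(u,c),\qquad R_k(u,c)=\frac{h_k(u,c)}{Z_k(u)}.$$

The largest weight is attained on a simple path. The empty path gives $h_k(u,u)=1$, so $Z_k(u)\ge1$. We write $R_k(u)$ for the row of the stochastic matrix $R_k$ at $u$.

**Lemma 1.** *If $\{u,u'\}$ is a $k$-edge, then $\mathrm{tv}(R_k(u),R_k(u'))\le2/m_k$.*

*Proof.* Prefixing a path with the edge gives $h_k(u,c)\ge(1-1/m_k)h_k(u',c)$, and the same holds with $u$ and $u'$ exchanged. Hence, for every $c$,
$$R_k(u,c)\ge(1-1/m_k)^2R_k(u',c)\ge(1-2/m_k)R_k(u',c).\qquad\square$$

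The next lemma uses unitarity through a variant of the cut inequality behind Aaronson's flow theory [1].

**Lemma 2.** $\mathrm{tv}(pR_k,qR_k)\le4/m_k$.

*Proof.* Let $X\subseteq I$ and $Y\subseteq J$ be such that every $k$-edge meeting $X$ also meets $Y$. We first show that
$$p(X)\le q(Y)+2/m_k.\tag{1}$$
By linearity, assume that $\rho$ is a pure state $\psi$. Write $\Pi_X$ for the coordinate projection onto $X$. Then
$$\Pi_X\psi=\Pi_XU^\dagger\Pi_YU\psi+\Pi_XU^\dagger\Pi_{J\setminus Y}U\psi.$$
All entries of $\Pi_XU^\dagger\Pi_{J\setminus Y}$ have modulus below $1/(m_kN)$, so its operator norm is at most $1/m_k$. Taking Euclidean norms gives $\sqrt{p(X)}\le\sqrt{q(Y)}+1/m_k$. Both square roots are at most $1$, and (1) follows.

Now fix $S\subseteq V$ and let $g(u)=\sum_{c\in S}R_k(u,c)\in[0,1]$. By Lemma 1, inequality (1) applies to
$$X_\theta=\{i\in I: g(i)>\theta\},\qquad Y_\theta=\{j\in J:g(j)>\theta-2/m_k\}.$$
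Therefore
$$(pR_k)(S)=\int_0^1p(X_\theta)\,d\theta\le\frac2{m_k}+\int_0^1q(Y_\theta)\,d\theta\le\frac4{m_k}+(qR_k)(S).\qquad\square$$

Let $p_k=pR_1\cdots R_k$ and $q_k=qR_1\cdots R_k$, with $p_0=p$ and $q_0=q$. The earlier smoothings move mass over distances that the last one can hardly see, and this gives the central estimate.

**Lemma 3 (Merging Lemma).** *For every $k\ge1$, $\mathrm{tv}(p_k,q_k)\le1/m_{k-1}$.*

*Proof.* Let $1\le l<k$, and suppose that $h_l(u,c)>0$. Take a path attaining this weight, with $r$ steps. Since $h_l(u,c)\le e^{-r/m_l}$ and $R_l(u,c)\le h_l(u,c)$,
$$r\le m_l\ln\frac1{R_l(u,c)}.$$
Each step has positive weight at scale $l$. Its entry of $U$ thus has modulus above $1/(\sqrt2\,m_lN)$, so the step is a $k$-edge. By Lemma 1 and convexity,
$$\mathrm{tv}\big((R_lR_k)(u),R_k(u)\big)\le\frac{2m_l}{m_k}\sum_cR_l(u,c)\ln\frac1{R_l(u,c)}\le\frac{2b\,m_l}{m_k},$$
because a distribution on $2N$ points has entropy at most $\ln 2N\le b$.

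For any distribution $\pi$, the same bound therefore holds between $\pi R_1\cdots R_lR_k$ and $\pi R_1\cdots R_{l-1}R_k$. Summing over $l$ gives
$$\mathrm{tv}(\pi R_1\cdots R_k,\ \pi R_k)\le4b\,m_{k-1}/m_k.$$
Apply this to $p$ and to $q$, and use Lemma 2:
$$\mathrm{tv}(p_k,q_k)\le\frac{8b\,m_{k-1}+4}{m_k}\le\frac{12b}{m_{k-1}^2}\le\frac1{m_{k-1}}.\qquad\square$$

### 4.2 From Neighbourhoods to Transitions

We now match the two distributions as early as possible, as in the maximal coupling of Markov chains [10, 15]. The unmatched parts are
$$\alpha_k=(p_k-q_k)^+,\qquad\beta_k=(q_k-p_k)^+,$$
where positive parts are taken coordinatewise. Thus $\alpha_0=p$, $\beta_0=q$, and
$$\|\alpha_k\|=\|\beta_k\|\le1/m_{k-1}\qquad(k\ge1).\tag{2}$$
The part matched at scale $k\geq1$ is $\gamma_k=\min(\alpha_{k-1}R_k,\ \beta_{k-1}R_k)$. Since $\alpha_{k-1}R_k-\beta_{k-1}R_k=p_k-q_k$, we have
$$\alpha_{k-1}R_k=\alpha_k+\gamma_k,\qquad\beta_{k-1}R_k=\beta_k+\gamma_k.\tag{3}$$
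Put $\gamma_0=0$.

**Definition 4.2 (Counting Theory).** Form an acyclic network with nodes $u^\uparrow_k$ and $u^\downarrow_k$, for $u\in V$ and $k\ge0$. For $k\ge1$, its *arcs of level $k$* and their flows $\varphi$ are
$$
\begin{aligned}
\varphi(u^\uparrow_{k-1}\to c^\uparrow_k)&=\alpha_{k-1}(u)R_k(u,c),\\
\varphi(c^\uparrow_k\to c^\downarrow_k)&=\gamma_k(c),\\
\varphi(c^\downarrow_k\to u^\downarrow_{k-1})&=\beta_{k-1}(u)R_k(u,c).
\end{aligned}
$$
A particle starts at $i^\uparrow_0$ with probability $p(i)$. It repeatedly chooses an outgoing arc with probability proportional to its flow, and stops on reaching a node $j^\downarrow_0$. We let $P(i,j)$ be the probability of starting at $i^\uparrow_0$ and stopping at $j^\downarrow_0$.

**Proposition 4.** *The counting theory is an indifferent theory. Moreover, the particle visits each nonterminal node with probability at most the outflow of that node.*

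*Proof.* By (3), flow is conserved at all nodes with $k\ge1$, so the particle is never stuck. By induction on $k$, it visits $u^\uparrow_k$ with probability $\alpha_k(u)+\gamma_k(u)$, which is the outflow of that node. It climbs above level $K$ with probability $\|\alpha_K\|$, which tends to $0$ by (2). Hence it stops almost surely.

Fix $K$, and consider the event that the particle turns at a level at most $K$ and visits $u^\downarrow_k$. For $k=K$, its probability is $\gamma_K(u)$. By downward induction and (3), for each $k<K$ its probability is at most
$$\gamma_k(u)+\sum_c\beta_k(u)R_{k+1}(u,c)=\gamma_k(u)+\beta_k(u).$$
Let $K\to\infty$. For $k\ge1$ we obtain the claimed bound on visits. For $k=0$ we find that the law of the endpoint is bounded coordinatewise by $q$. Both have mass $1$, so they are equal.

Finally, let $(X,Y)$ be a block, viewed as a subset of $V$. Every $a_k$ vanishes between this subset and its complement, and hence so does every $R_k$. The particle never crosses between them. $\square$

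**Example 2.** If $U$ permutes the basis states, each $R_k$ only mixes a state in $I$ with its image in $J$. The hidden variable therefore follows the permutation.

### 4.3 Stability

One estimate yields both robustness and the simulation. For $0<\delta\le1$, let $K=K(\delta)\ge1$ be least with $m_{K-1}\ge1/\delta$. If $K\ge2$, then $K\le m_{K-2}<1/\delta$. So, in all cases,
$$K\le1/\delta,\qquad m_K\le\max\{(12b)^3,\delta^{-9}\}.\tag{4}$$

**Definition 4.3 ($\delta$-Approximation).** A *$\delta$-approximation* for $(\rho,U)$ consists of nonnegative vectors $\tilde p_k,\tilde q_k$ for $0\le k\le K$, and nonnegative matrices $\tilde R_k$ and vectors $\tilde s_k$ for $1\le k\le K$. Writing $\tilde\alpha_k=(\tilde p_k-\tilde q_k)^+$ and $\tilde\beta_k=(\tilde q_k-\tilde p_k)^+$, we require each of
$$\|\tilde p_k-p_k\|,\quad\|\tilde q_k-q_k\|,\quad\max_u\|\tilde R_k(u)-R_k(u)\|,\quad\|\tilde s_k-\tilde\alpha_{k-1}\tilde R_k\|$$
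to be at most $\delta^2$.

These data define weights $\tilde\varphi$ on the arcs. Up to level $K$ we use the formulas of Definition 4.2, with $\tilde\gamma_k=(\tilde s_k-\tilde\alpha_k)^+$. Above level $K$ the weights are zero. The *approximate particle* follows $\tilde\varphi$, and fails if it reaches a nonterminal node with no outgoing weight. It makes at most $2K+1$ moves.

**Lemma 5 (Stability Lemma).** *The particle and the approximate particle can be coupled from every common start in the support of $p$. When the start is drawn from $p$, their trajectories differ with probability at most $24\delta$.*

**Proposition 6.** *The counting theory is robust.*

Both statements are proved in Appendix A.

## 5 Histories in the Counting Hierarchy

The approximate particle can be described by a fixed number of nested counts. Only the innermost ones, which compute amplitudes, have to be exact. This observation brings the level down to three.

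### 5.1 Exact and Approximate Counts

Let $\mathcal H=\mathsf{PH}^{\mathsf{PP}}$, and let $\mathsf F\mathcal H$ be the class of functions computable in polynomial time with an oracle in $\mathcal H$. We use three known results.

- **Amplitudes** [8]. For a circuit over our gate set with $h$ Hadamard gates, the real and imaginary parts of $2^{h/2}\langle j|U|i\rangle$ are differences of $\#\mathsf P$ functions of the circuit, $i$ and $j$. Hence $|\langle j|U|i\rangle|^2$ is exactly computable in $\mathsf{FP}^{\mathsf{PP}}$.
- **Stockmeyer's theorem** [18]. For every oracle $O$, a function in $\#\mathsf P^O$ can be approximated within relative error $1/r$, deterministically and in time polynomial in the input length and $r$, using a $\Sigma_2^{p,O}$ oracle.
- **Toda's theorem** [19]. For every oracle $O$, $\mathsf{PH}^O\subseteq\mathsf P^{\mathsf{PP}^O}$.

Taking $O$ to be $\mathsf{PP}$-complete in the last result gives
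$$\mathcal H\subseteq\mathsf P^{\mathsf{CH}_2}\subseteq\mathsf{CH}_3.\tag{5}$$

**Definition 5.1 (Estimable Functions).** A nonnegative function $g$ on strings is *estimable* if there is a rational-valued $\tilde g\in\mathsf F\mathcal H$ such that $|\tilde g(x,1^r)-g(x)|\le g(x)/r$ for all $x$ and all $r\ge2$.

**Lemma 7.** *If $g$ and $g'$ are estimable and $e$ is a polynomial, then the following functions of $x$ are estimable:*
$$\sum_{y\in\{0,1\}^{e(|x|)}}g(x,y),\qquad\max_{y\in\{0,1\}^{e(|x|)}}g(x,y),\qquad\prod_{l=1}^{e(|x|)}g(x,l),\qquad\frac{g(x)}{g'(x)}.$$
*The quotient is taken to be $0$ when $g'(x)=0$.*

The proof, in Appendix B, writes a sum as the count of Section 2 and applies Stockmeyer's theorem to it.

### 5.2 The Upper Bound

**Theorem 8.** $\mathsf{DQP}\subseteq\mathsf{PH}^{\mathsf{PP}}\subseteq\mathsf{CH}_3$.

*Proof.* Let a machine $\mathcal M$ witness $L\in\mathsf{DQP}$. By Propositions 4 and 6, it is correct under the counting theory on all but finitely many inputs. Those inputs can be handled by a table.

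On input $x$, let $\mathcal M$ write $T\geq1$ circuits on $w$ qubits. Put $N=2^w$, $\delta=1/(240T)$ and $K=K(\delta)$. By (4), $K$ and $m_K$ are polynomial in $|x|$. A vertex of $V$ is a string of $b=w+1$ bits.

We compute a $\delta$-approximation for each pair $(\rho_{t-1},U_t)$. Every function below takes $x$, $t$, $k$ and the relevant vertices as arguments. Thus Lemma 7 is applied a fixed number of times, independently of $T$ and $K$.

*Step 1: amplitudes.* The numbers $p(i)$, $q(j)$ and $|(U_t)_{ji}|^2$ are squared moduli of circuit amplitudes. They, and hence $a_k$, are exactly computable in $\mathsf F\mathcal H$.

*Step 2: neighbourhoods.* Let $\lambda=m_K\big(b+\lceil\log_2(4K/\delta^2)\rceil\big)$. Define $h^*_k$, $Z^*_k$ and $R^*_k$ as in Definition 4.1, using only paths with at most $\lambda$ steps. Such paths have descriptions of polynomial length, so these functions are estimable by Lemma 7.

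For $k\le K$, a longer path has weight at most $e^{-\lambda/m_K}\le2^{-b}\delta^2/(4K)$. Corresponding rows of $h_k$ and $h_k^*$ are therefore within $\delta^2/(4K)$. For nonzero nonnegative vectors, the triangle inequality gives
$$\left\|\frac g{\|g\|}-\frac{g'}{\|g'\|}\right\|\le\frac{2\|g-g'\|}{\|g\|}.\tag{6}$$
Since $Z_k\ge1$, corresponding rows of $R_k$ and $R^*_k$ are within $\delta^2/(2K)$.

*Step 3: smoothed distributions.* Let $p^*_k=pR^*_1\cdots R^*_k$, and define $q^*_k$ likewise. Stochastic matrices do not increase the $\ell_1$ norm, so these vectors are within $\delta^2/2$ of $p_k$ and $q_k$. They are estimable, because
$$p^*_k(u_k)=\sum_{u_0,\dots,u_{k-1}}p(u_0)\prod_{l=1}^kR^*_l(u_{l-1},u_l).$$
Here the whole path is counted under a single name.

*Step 4: flows.* Let $\tilde p_k$, $\tilde q_k$ and $\tilde R_k$ be the estimates of $p^*_k$, $q^*_k$ and $R^*_k$ with relative error $\delta^2/6$. They satisfy the first three conditions of Definition 4.3. They are specific functions in $\mathsf F\mathcal H$, so $\tilde\alpha_k$ and $\tilde\beta_k$ are exactly computable in $\mathsf F\mathcal H$.

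The vector $\tilde\alpha_{k-1}\tilde R_k$ is then estimable, and its mass is at most $(1+\delta^2/6)^2\le2$. Its estimate $\tilde s_k$, again with relative error $\delta^2/6$, satisfies the fourth condition. We have obtained $\delta$-approximations whose weights $\tilde\varphi$ are in $\mathsf F\mathcal H$.

*Step 5: histories.* Generate a history by using the approximate particle at each of the $T$ steps. Let $\kappa(x)$ be the probability that no particle fails and $\mathcal M$ accepts. The probability of one move is a weight $\tilde\varphi$ divided by a sum of weights. Thus $\kappa(x)$ is a sum, over runs of at most $T(2K+1)$ moves, of products of estimable functions. So $\kappa$ is estimable.

Couple this process with the true history, using Lemma 5 at each step for as long as the two agree. The true $v_{t-1}$ has exactly the distribution $p$ of step $t$. Hence the first disagreement occurs at step $t$ with probability at most $24\delta$, and the total probability of disagreement is at most $\frac1{10}$.

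It follows that $\kappa(x)\ge\frac{17}{30}$ if $x\in L$, and $\kappa(x)\le\frac{13}{30}$ otherwise. Comparing an estimate of relative error $\frac1{10}$ with $\frac12$ decides $L$. Therefore $L\in\mathcal H$, and (5) completes the proof. $\square$

Combining this with the completeness result recalled in Section 2, we obtain:

**Corollary 1.** *Every language in $\mathsf{DQP}$ reduces in polynomial time to the validity of closed formulas $\mathbf C^{q_1}_{a_1}\mathbf C^{q_2}_{a_2}\mathbf C^{q_3}_{a_3}A$, with $A$ in conjunctive normal form. In particular, $\mathsf{DQP}\subseteq\mathsf{PSPACE}$, and equality would collapse the counting hierarchy.*

## 6 Search from Indifference

### 6.1 Search with One Query

Identify $\{0,1\}^n$ with the field $\mathbb F$ of $2^n$ elements. A representation of $\mathbb F$ can be found deterministically in time polynomial in $n$ [16]. A dot denotes the inner product of bit strings modulo $2$, and juxtaposition denotes multiplication in $\mathbb F$.

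A *query* to $f:\mathbb F\to\{0,1\}$ is the gate $|y,c\rangle\mapsto(-1)^{cf(y)}|y,c\rangle$, where $c$ is a bit. This is the usual query gate, conjugated by a Hadamard gate on $c$.

**Definition 6.1 (Slope Reflection).** Let
$$\Lambda_f=\{(0,0)\}\cup\{(y,y')\in\mathbb F^2: y\ne0,\ f(y'/y)=1\}.$$
Let $D_f$ negate the basis states in $\Lambda_f$ and fix the others. The *slope reflection* is $W_f=HD_fH$, where $H$ is the Hadamard transform on $2n$ qubits.

To implement $D_f$, reversibly compute into work qubits the flags $y\ne0$ and $(y,y')=(0,0)$, together with the quotient $y'/y$ (or $0$, if $y=0$). Query the quotient with the first flag as $c$, apply a sign according to the second flag, and undo the computation. This takes one query and polynomially many gates. The circuit is a diagonal matrix conjugated by a permutation. It is therefore diagonal on the whole space, and equals $D_f$ when the work qubits are zero.

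Let $z=(0,10^{n-1})$. We call $z\cdot u$ the *distinguished bit* of $u\in\{0,1\}^{2n}$. For $c\in\{0,1\}$, let $|\psi_c\rangle$ be the uniform superposition of the strings with distinguished bit $c$.

**Lemma 9.** *The following properties hold.*

1. *For every $f$, $W_f|\psi_0\rangle=-|\psi_1\rangle$.*
2. *If $f^{-1}(1)=\{x\}$, then $\Lambda_f$ is an $\mathbb F_2$-subspace, and $(C,C)$ is a block of $W_f$ for every coset $C$ of $\Lambda_f^\perp$.*
3. *In that case, $x$ is computable in polynomial time, without queries, from any $d\in\Lambda_f^\perp$ with $z\cdot d=1$.*

*Proof.* For the first property, note that $H|\psi_c\rangle=(|0\rangle+(-1)^c|z\rangle)/\sqrt2$, that $0\in\Lambda_f$, and that $z\notin\Lambda_f$.

For the second, $\Lambda_f=\{(y,xy):y\in\mathbb F\}$ is a subspace with $2^n$ elements. For $u\ne u'$,
$$\langle u'|W_f|u\rangle=-2\cdot2^{-2n}\sum_{s\in\Lambda_f}(-1)^{s\cdot(u+u')},$$
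and the sum vanishes unless $u+u'\in\Lambda_f^\perp$.

For the third, write $d=(d',d'')$. Then $d''\ne0$, and
$$d''\cdot(xy)=d'\cdot y\qquad\text{for all }y\in\mathbb F.$$
Letting $y$ range over a basis gives $n$ linear equations for the bits of $x$. If $x'\ne x$ were another solution, then $d''\cdot((x+x')y)=0$ for all $y$. Multiplication by $x+x'$ is onto, so this would force $d''=0$. Gaussian elimination therefore finds $x$. $\square$

**Theorem 10.** *Under every indifferent theory, a unique marked item among $2^n$ can be found with probability $1$, using one query, time polynomial in $n$, and a history with $T=2$.*

*Proof.* Let $U_1$ prepare $|\psi_0\rangle$, by applying Hadamard gates to all $2n$ qubits except the distinguished one. Let $U_2$ be the circuit for $W_f$.

By Lemma 9(1) and the marginal conditions, $v_1$ has distinguished bit $0$ and $v_2$ has distinguished bit $1$. Both have zero work qubits. By Lemma 9(2), each coset of $\Lambda_f^\perp$, with zero work qubits appended, is a block of $U_2$. Indifference puts $v_1$ and $v_2$ in the same coset. Their sum, with the work qubits removed, satisfies the hypothesis of Lemma 9(3). $\square$

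### 6.2 From Search to $\mathsf{NP}$

Let $\mathsf{BPP}^{\mathsf{NP}}_\parallel$ be the class of languages decided with bounded error in polynomial time, using one round of nonadaptive queries to SAT.

We use the Valiant–Vazirani theorem [20] in the following standard form. From a formula $A$ in $n$ variables and a random string, one can compute in polynomial time a circuit $f$ that accepts only models of $A$. If $A$ is satisfiable, then $f$ accepts exactly one string with probability at least $1/(8n)$.

**Theorem 11.** $\mathsf{BPP}^{\mathsf{NP}}_\parallel\subseteq\mathsf{DQP}$. *In particular,* $\mathsf{NP}\cup\mathsf{coNP}\cup\mathsf{AM}\subseteq\mathsf{DQP}$.

*Proof.* Take a machine with error at most $\frac1{10}$. By padding, assume that it asks about $s$ formulas in $n$ variables, where $s$ and $n$ depend only on the input length. Apply the Valiant–Vazirani construction $8n\lceil\ln(10s)\rceil$ times independently to each formula. Let $\sigma$ collect all random bits, including those of the machine, and let $f_{\sigma,1},\dots,f_{\sigma,E}$ be the resulting circuits. With probability at least $\frac9{10}$, every satisfiable formula has a circuit accepting exactly one string.

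Use a register for $\sigma$, one register of $2n$ qubits for each $e\le E$, and work qubits. The circuit $U_1$ prepares the uniform superposition over $\sigma$, and $|\psi_0\rangle$ in each of the $E$ registers. The circuit $U_2$ applies $\bigotimes_eW_{f_{\sigma,e}}$, controlled by $\sigma$. It is built as in Section 6.1, with each query replaced by a reversible evaluation of $f_{\sigma,e}$. It changes neither $\sigma$ nor the work qubits.

The value of $\sigma$ in $v_1$ is uniform. By Lemma 9(1), all distinguished bits are $0$ in $v_1$ and $1$ in $v_2$. Suppose that $f=f_{\sigma,e}$ accepts exactly one string. For each coset $C$ of $\Lambda_f^\perp$, the states with this value of $\sigma$, zero work qubits and $e$-th register in $C$ form a block of $U_2$. Hence Lemma 9(3) recovers the accepted string from the $e$-th registers of $v_1$ and $v_2$.

Attempt this recovery for every $e$, and declare a formula satisfiable exactly when a recovered string satisfies it. All answers are correct with probability at least $\frac9{10}$. Completing the original computation, with the coins recorded in $\sigma$, gives total error at most $\frac15$. $\square$

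**Remark 2.** The proof relativizes, with oracle circuits in place of formulas. So no oracle puts $\mathsf{NP}$ outside $\mathsf{DQP}$. There is, however, an oracle relative to which $\mathsf{AM}\not\subseteq\mathsf{PP}$ [21]. Hence no relativizing argument can lower the bound of Theorem 8 to $\mathsf{CH}_1$.

## 7 Related Works

The model and its axioms are due to Aaronson [1], who proved $\mathsf{SZK}\subseteq\mathsf{DQP}\subseteq\mathsf{EXP}$. His flow theory is indifferent and robust, and is the closest predecessor of ours. It selects a maximum flow, whereas we use a cut inequality only in the analysis. The theory of Example 1, which he discusses, goes back to Dieks [7].

Aaronson, Bouland, Fitzsimons and Lee [2] reported the error in the search lower bound of [1], and proved an $\Omega(M^{1/4})$ bound on the time needed for search with non-collapsing measurements. They also obtained a polynomial lower bound for a variant of $\mathsf{DQP}$ in which indifference refers to the block structure of the individual gates. Theorem 10 is consistent with both results, since it uses blocks that appear only after cancellation within a circuit. It is also consistent with the hybrid argument of [6], which controls the quantum state but not the blocks of the unitary. Hidden variables combined with quantum proofs are studied in [3], where they are shown to yield $\mathsf{NEXP}$.

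The counting hierarchy was introduced by Wagner [22], and its description by named propositional quantifiers comes from [5]. Hilbert's Nullstellensatz [4] and the existential theory of the reals [13] have recently been placed in this hierarchy. The passage (5) through Toda's theorem was used in the same way by Gharibian et al. [9] for a quantum version of the polynomial hierarchy.

Several of our tools are classical. Weights that decay exponentially with distance are a deterministic counterpart of the low-diameter decompositions of Linial and Saks [12] and of Miller, Peng and Xu [14]. The network of Section 4.2 is a form of the maximal coupling of Griffeath [10] and Pitman [15]. The slope reflection acts on each coset, up to sign, as Grover's diffusion operator [11]. Reading a hidden subspace from vectors orthogonal to it is the idea of Simon's algorithm [17].

## 8 Conclusion

We have shown that
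$$\mathsf{NP}\subseteq\mathsf{BPP}^{\mathsf{NP}}_\parallel\subseteq\mathsf{DQP}\subseteq\mathsf{PH}^{\mathsf{PP}}\subseteq\mathsf{CH}_3.$$
Both ends of the chain come from the indifference axiom. It constrains the hidden variable enough to reveal a marked item, yet it can be satisfied by a theory whose histories are approximated with a fixed number of nested counts.

We do not obtain an exact characterization of $\mathsf{DQP}$. In particular, it remains open whether two counting quantifiers suffice, which by Remark 2 would be optimal for relativizing proofs. In the other direction, the $\mathsf{NP}$ queries of Theorem 11 are nonadaptive, and we do not know whether $\mathsf P^{\mathsf{NP}}\subseteq\mathsf{DQP}$.

## Appendix

### A Proofs from Section 4

**Proof of Lemma 5.** We first bound $\sum_e|\varphi(e)-\tilde\varphi(e)|$, where $e$ ranges over all arcs. Put $\zeta=\delta^2\le1$. Taking positive parts does not increase distances, so
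$$\|\tilde\alpha_k-\alpha_k\|\le2\zeta,\qquad\|\tilde\beta_k-\beta_k\|\le2\zeta.$$
Fix $1\le k\le K$. Each row of $\tilde R_k$ has mass at most $1+\zeta$, and $\|\alpha_{k-1}\|\le1$. The upward arcs of level $k$ therefore contribute at most
$$2\zeta(1+\zeta)+\zeta\le5\zeta.$$
The same bound holds for the downward arcs. It also follows that $\|\tilde s_k-\alpha_{k-1}R_k\|\le6\zeta$. By (3), $\gamma_k=(\alpha_{k-1}R_k-\alpha_k)^+$, so the turning arcs contribute at most $8\zeta$. By (4), the levels up to $K$ contribute at most $18K\zeta\le18\delta$ in total.

A level $k>K$ carries total flow at most $3\|\alpha_{k-1}\|\le3/m_{k-2}$, by (2). These levels contribute at most $6/m_{K-1}\le6\delta$. Altogether,
$$\sum_e|\varphi(e)-\tilde\varphi(e)|\le24\delta.$$

Now couple the next moves of the two particles optimally, for as long as their trajectories agree. Suppose both are at a nonterminal node $\nu$ with true outflow $\Phi(\nu)>0$. By (6), their next moves differ with probability at most
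$$\frac1{\Phi(\nu)}\sum_{e\text{ leaving }\nu}|\varphi(e)-\tilde\varphi(e)|.$$
This also covers failure at $\nu$, since the expression then equals $1$. By Proposition 4, the true particle visits $\nu$ with probability at most $\Phi(\nu)$. The network is acyclic, so it does so at most once. Summing over $\nu$ proves the lemma. $\square$

**Proof of Proposition 6.** Given $Q$, put $\delta=1/(49Q(N))$ and $K=K(\delta)$. Let $(\rho',U')$ differ from $(\rho,U)$ by at most $\eta$ in each entry, and use primes for the quantities it defines. All matrix entries have modulus at most $1$, so
$$\|p-p'\|\le N\eta,\qquad\|q-q'\|\le3N^3\eta.$$
Let $1\le k\le K$. Since $\chi$ is $2$-Lipschitz, $a_k$ and $a'_k$ differ by at most $4m_K^2N^2\eta$ in each entry. A simple path has fewer than $2N$ steps, each of weight at most $1$. Hence $h_k$ and $h'_k$ differ by at most $8m_K^2N^3\eta$ in each entry. Summing over a row and using (6), we get
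$$\|R_k(u)-R'_k(u)\|\le\xi,\qquad\text{where }\xi=32m_K^2N^4\eta.$$
By induction, $\|p_k-p'_k\|$ and $\|q_k-q'_k\|$ are at most $(k+1)\xi$ for $0\le k\le K$.

By (4), there is a polynomial $Q'$ such that $\eta\le1/Q'(N)$ implies $(K+1)\xi\le\delta^2$. The data
$$\tilde p_k=p'_k,\qquad\tilde q_k=q'_k,\qquad\tilde R_k=R'_k,\qquad\tilde s_k=\alpha'_{k-1}R'_k$$
then form a $\delta$-approximation for both $(\rho,U)$ and $(\rho',U')$.

Consider the joint law of the start and the outcome of this approximate particle. By Lemma 5, it is within total variation distance $24\delta$ of $P$ when the start is drawn from $p$, and within $24\delta$ of $P'$ when the start is drawn from $p'$. Therefore
$$\mathrm{tv}(P,P')\le48\delta+\mathrm{tv}(p,p')\le49\delta=1/Q(N),$$
which bounds the difference in every entry. $\square$

### B Proofs from Section 5

**Proof of Lemma 7.** For products and quotients, combine estimates computed with a polynomially larger precision parameter. An estimate is zero exactly when the true value is zero, so vanishing denominators are detected.

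For sums and maxima, let $r$ be the required precision and put $r'=10r$. The rationals $\tilde g(x,y,1^{r'})$ have polynomial length. We can therefore choose $B$, polynomial in $|x|+r$, such that every nonzero value of $2^B\tilde g(x,y,1^{r'})$ is at least $r'$. Put
$$G(x,y)=\big\lfloor2^B\,\tilde g(x,y,1^{r'})\big\rfloor.$$
This natural number has polynomially many bits, and is computable in polynomial time with a fixed oracle $O\in\mathcal H$. Moreover,
$$(1-1/r')^2g(x,y)\le2^{-B}G(x,y)\le(1+1/r')g(x,y).$$

The maximum of $G(x,y)$ over $y$ is found by binary search with an $\mathsf{NP}^O$ oracle. Its sum over $y$ is the number of pairs $(y,z)$ with $0\le z<G(x,y)$, which is a $\#\mathsf P^O$ function of $(x,1^r)$. Stockmeyer's theorem approximates this number within relative error $1/r'$, using an oracle in $\Sigma_2^{p,O}\subseteq\mathcal H$.

After division by $2^B$, each answer lies between $(1-1/r')^3$ and $(1+1/r')^2$ times the true value. Its relative error is thus at most $1/r$. $\square$
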